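\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Weakly separated collections on surfaces and\\ cluster coordinates for local systems with partial flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximal weakly separated collections of vertices of a polygon give cluster coordinates on the Grassmannian. We replace the polygon by a closed surface of positive genus with marked points, and consider the $k$-element sets cut out by round discs in its universal cover. We show that they give cluster coordinates on the moduli space of $\PGL_k$-local systems with pseudo-reflection monodromy, and that the mapping class group acts by mutations. The same holds for arbitrary punctures of hook type. This extends the theorem of Fock and Goncharov, which requires a complete flag at every puncture.
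\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$, a closed connected oriented surface $S$ of genus $g\ge1$, and a set $P_0\subset S$ of $n\ge1$ marked points. By a \newword{metric} we mean a Riemannian metric $\mu$ on $S$ of constant curvature $0$ or $-1$. The universal cover $\tS$ is then the Euclidean or hyperbolic plane. Write $\Gamma$ for the deck group and $P\subset\tS$ for the preimage of $P_0$.

Call two $k$-element subsets $I$ and $J$ of $P$ \newword{weakly separated} if some geodesic separates $I\setminus J$ from $J\setminus I$. For the vertices of a convex polygon, this is the relation of Leclerc and Zelevinsky \cite{LZ}. Let $\C(\mu)$ be the collection of $k$-element sets of the form $P\cap D$, with $D$ a round disc. Two circles cross at most twice, so $\C(\mu)$ is a weakly separated collection.

In a polygon, maximal weakly separated collections label the faces of reduced plabic graphs and give cluster coordinates on the Grassmannian \cite{Post,Scott,OPS}. Any two of them are linked by mutations, which replace $H\cup\{a,c\}$ by $H\cup\{b,d\}$, and Oh and Speyer \cite{OS} showed that their common members need never be mutated. On a surface, connectivity of this kind is what makes the mapping class group act by cluster transformations. Fock and Goncharov \cite{FG06} obtained such an action for $\PGL_k$-local systems with a \emph{complete} invariant flag at every puncture; see \cite{Gon} for the plabic version. Their coordinates are invariants of the three or four flags at the corners of one or two triangles. This approach fails for punctures with highly repeated eigenvalues, since for large $k$ a few generic hyperplanes in $\CC^k$ have no invariants.

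The extreme case is a \newword{minimal puncture}, where the monodromy fixes a hyperplane pointwise. In this case our result reads as follows.

\begin{theorem}\label{thm:intro}
Let $\X$ be the moduli space of $\PGL_k$-local systems on $S\setminus P_0$ with minimal punctures. For a generic metric $\mu$, the set $\C(\mu)/\Gamma$ has $(k^2-1)(2g-2)+(2k-1)n$ elements, and it indexes a system of birational coordinates on $\X$. The coordinate systems of any two generic metrics are linked by a chain of cluster mutations.
\end{theorem}

Thus $\X$ has a canonical cluster structure, invariant under the mapping class group. Theorem~\ref{thm:main} gives the same conclusion for all \newword{hook punctures}, those with eigenvalue multiplicities $(k-m,1,\ldots,1)$, where $m$ may vary from puncture to puncture.

The problem of finding such coordinates comes from the study of theories of class $\mathcal S$. Xie \cite{Xie} proposed quivers built from tessellated triangulations, and argued that for hook punctures their mutation class is independent of his choices. Gabella, Longhi, Park and Yamazaki \cite{GLPY} conjectured a description of the BPS graphs for all hook punctures. Gang, Longhi and Yamazaki \cite{GLY} gave candidate quivers and mutation sequences for the torus with one minimal puncture; their link to local systems assumes that a suitable spectral network exists. An approach by Hamiltonian reduction was announced in \cite{Ber}. As far as we know, coordinates on these moduli spaces with a cluster action of the mapping class group had not been constructed in general.

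We use two ideas from earlier work. The first is that higher order Voronoi diagrams \cite{Lee} are plabic graphs. Galashin, Postnikov and Williams \cite{GPW} study these graphs for points in convex position. Beyer, Min and Muller \cite{BMM} study them on the sphere, and show that the resulting abstract cluster algebra does not depend on the positions of the points. The second is to read a weighted bipartite graph as a system of linear relations \cite{AGPR}, or as a map of constructible sheaves \cite{STWZ,TWZ}. Our main step is Lemma~\ref{lem:reconstruct}: when the sheaves are supported on unions of round discs, their jumps cancel along every circle, and the cokernel is a local system of rank $k$ with the required punctures.

\section{Notations}

Fix a \newword{multiplicity} $m_p\in\{1,\ldots,k-1\}$ for each $p\in P_0$, and give each lift of $p$ the same multiplicity. A \newword{label} is a finite multiset $I$ of points of $P$ in which each $p$ occurs $I(p)\le m_p$ times. We write $|I|=\sum I(p)$, and $Ia$ for $I$ with one more copy of $a$. Minimal punctures have $m_p=1$, and then labels are just sets.

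Given a metric, identify $\tS$ with $\RR^2$ or with the Klein unit disc, preserving orientation. Put $h(x)=|x|^2$ or $h(x)=-\sqrt{1-|x|^2}$ respectively. For an affine function $\ell$, let
\[
D_\ell=\{x\in\tS:\ell(x)>h(x)\}.
\]
The words \emph{disc} and \emph{circle} refer to open metric discs of finite radius and their boundaries. Every disc is $D_\ell$ for a unique $\ell$, and every other nonempty $D_\ell$ contains a horodisc. Since $S$ is compact, a nonempty $D_\ell$ with at most $k$ points of $P$ is a disc of bounded radius.

We say that $\ell$, or its disc, \newword{cuts out} the label $I$ if
\begin{equation}\label{eq:cut}
\ell(p)\ge h(p)\text{ whenever }I(p)>0,\qquad \ell(p)\le h(p)\text{ whenever }I(p)<m_p .
\end{equation}
So points inside the disc occur with full multiplicity, points outside do not occur, and points on the circle are unconstrained. Let $\Omega_I$ be the set of all such $\ell$, and $U_I$ the union of their discs. The label $I$ is \newword{round} if $\Omega_I\neq\emptyset$. In that case, if $0<|I|\le k$, the bound on the radius shows that $\Omega_I$ is a compact convex polytope. Write $\C_j$ for the collection of round labels of size $j$, and $\C(\mu)=\C_k$. For $j\le k$ the set $\C_j/\Gamma$ is finite.

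A \newword{triangle} $t=(H;a,b,c)$ consists of a label $H$ of size $k-2$ and three distinct points $a,b,c\in P$, in counterclockwise cyclic order on the boundary of a disc $D_t$, such that $Habc$ is a label cut out by $D_t$. Its \newword{sides} are $Ha,Hb,Hc$, and its \newword{corners} are $Hab,Hbc,Hca$.

A metric is \newword{generic} if no four points of $P$ lie on a circle.

\section{Local systems with hook punctures}\label{sec:moduli}

Let $Z_p$ be the smooth variety of pairs $(F,M)$, where $\CC^k=F^0\supset F^1\supset\cdots\supset F^{m_p}$ is a flag with $\operatorname{codim}F^i=i$, and $M\in\mathrm{GL}_k$ preserves the flag and is the identity on $F^{m_p}$. Its dimension is $m_p(2k-m_p)$. Let
\[
\R\subset\PGL_k^{2g}\times\prod_{p\in P_0}Z_p
\quad\text{be defined by}\quad
\prod_j[A_j,B_j]\prod_pM_p=1\text{ in }\PGL_k .
\]
The $\PGL_k$-orbits in $\R$ are the isomorphism classes of \newword{framed local systems}. The \newword{eigenvalues} of a framed local system are the $\sum m_p$ scalars by which the $M_p$ act on the quotients $F^i/F^{i+1}$.

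We will work on the universal cover. The group $\pi_1(\tS\setminus P)$ is freely generated by loops around the punctures, and our normalization of $M$ lifts their monodromies to $\mathrm{GL}_k$. A framed local system therefore amounts to:
\begin{itemize}
\item a local system $E$ of rank $k$ on $\tS\setminus P$;
\item near each $p\in P$, a flag of local subsystems $E=F_p^0\supset\cdots\supset F_p^{m_p}$, with $F_p^i$ of corank $i$ and with trivial monodromy on $F_p^{m_p}$;
\item a projective action of $\Gamma$ on $E$ which respects the flags.
\end{itemize}

Here is an example. A metric embeds $\tS$ conformally in $\mathbb{CP}^1$, with $\Gamma$ acting by M\"obius transformations. The \newword{Veronese system} is the constant local system whose fiber is the space of binary forms of degree $k-1$, with $F_p^i$ the forms vanishing to order at least $i$ at $p$. Put
\[
N=(k^2-1)(2g-2)+\sum_{p\in P_0}m_p(2k-m_p).
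\]

\begin{proposition}\label{prop:component}
There is exactly one irreducible component $\R^\circ$ of $\R$ on which the eigenvalues are algebraically independent. It has dimension $N+k^2-1$, and it is the only component through any Veronese system.
\end{proposition}

\begin{proof}
At a Veronese system every $M_p$ is $1$. Differentiate the defining equation there, varying the $A_j$ and $B_j$ freely, and varying $M_p$ only by endomorphisms which kill $F_p^1$ and have image in $F_p^1$. Let $\xi\in\mathfrak{sl}_k$ be orthogonal to the image under the trace form. The first variations show that $\xi$ commutes with the action of $\Gamma$, as in \cite{Gol}. The second show that $\xi$ preserves $F_p^1$. So $\xi$ preserves infinitely many hyperplanes $F^1_{\gamma p}$, any $k$ of which are independent. Thus $\xi$ is scalar, hence zero.

It follows that $\R$ is smooth of dimension $N+k^2-1$ at this point. Our variations did not change the eigenvalues, so the eigenvalue map on $\R$ is also a submersion there.

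For uniqueness, note that $\prod[A_j,B_j]\prod M_p$ is a well-defined scalar $z\in\mathrm{GL}_k$, and that $z^k$ is the product of the eigenvalues $\lambda$. The pairs $(\lambda,z)$ satisfying this relation form an irreducible torus. A general fiber of $\R$ over this torus is the image of a variety of $\mathrm{GL}_k$-representations with generic semisimple conjugacy classes at the punctures. Such a variety is smooth, and it is connected if nonempty \cite{HLR}. So only one component dominates.
\end{proof}

Our moduli space is $\X=\R^\circ/\PGL_k$, with function field $\CC(\X)=\CC(\R^\circ)^{\PGL_k}$.

A \newword{seed} is a quiver without loops or $2$-cycles, with a function $X_I$ at each vertex $I$. Let $b_{IJ}$ be the number of arrows $I\to J$ minus the number of arrows $J\to I$. To \newword{mutate} at $I$, add an arrow $J\to J'$ for each path $J\to I\to J'$, reverse the arrows at $I$, and cancel $2$-cycles. Replace $X_I$ by $X_I^{-1}$, and multiply every other $X_J$ by $(1+X_I)^{b_{IJ}}$ if $b_{IJ}\ge0$, or by $(1+X_I^{-1})^{b_{IJ}}$ if $b_{IJ}\le0$.

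The next section attaches a seed on the vertex set $\C(\mu)/\Gamma$ to each generic metric. The general form of Theorem~\ref{thm:intro} is:

\begin{theorem}\label{thm:main}
Let the multiplicities $m_p\in\{1,\ldots,k-1\}$ be arbitrary.
\begin{enumerate}
\item For each generic metric $\mu$, the set $\C(\mu)/\Gamma$ has $N$ elements, and the functions $X_I$ freely generate $\CC(\X)$.
\item The seeds of any two generic metrics are linked by a chain of mutations. Each of these replaces the orbit of a label $Hac$ by the orbit of $Hbd$.
\end{enumerate}
\end{theorem}

\section{Plabic graphs and seeds}\label{sec:seeds}

An \emph{equidistant curve} is a geodesic, or a curve at constant distance from a geodesic. It meets a circle at most twice. Every orbit of a nontrivial element of $\Gamma$ lies on such a curve.

\begin{lemma}\label{lem:dense}
Generic metrics are dense.
\end{lemma}

\begin{proof}
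Pulling back by diffeomorphisms near the identity lets us move representatives $x_1,\ldots,x_n$ of $P/\Gamma$ freely. If $g=1$, we also vary the two periods. In a conformal coordinate, the cross-ratio of four points $z_1,\ldots,z_4\in P$ is a rational function of these parameters. If it is nonconstant, it is real only on a nowhere dense set. By Baire's theorem, it suffices to show that if it is constant, then three of the $z_i$ lie on an equidistant curve. So suppose that
\[
(z_1-z_2)(z_3-z_4)=\kappa\,(z_1-z_3)(z_2-z_4)
\]
identically, with $\kappa\ne0$.

If $g=1$, the four factors are linear forms with integer coefficients. By unique factorization, $z_1-z_2$ is a real multiple of $z_1-z_3$ or of $z_2-z_4$, so three of the points are collinear.

If $g\ge2$, let the parameters range over $(\mathbb{CP}^1)^n$. Along a component of the divisor $z_1=z_2$, a third point, say $z_3$, must coincide with these two. If $z_1$ and $z_2$ were in different $\Gamma$-orbits, this would make $z_3$ identically equal to one of them. So $z_2=\gamma z_1$, and $z_3=\gamma'z_1$, where $\gamma$ and $\gamma'$ share a fixed point. In a cocompact Fuchsian group such elements have the same axis, and the claim follows.
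\end{proof}

\begin{lemma}\label{lem:orbits}
For any metric, the corners of a triangle lie in three different $\Gamma$-orbits.
\end{lemma}

\begin{proof}
Suppose $\gamma(Hab)=Hac$. Counting points in each $\langle\gamma\rangle$-orbit shows that $b$ and $c$ lie in the same one. The part of $Hab$ outside this orbit is finite and $\gamma$-invariant, hence empty. So $a,b,c$ lie on an equidistant curve as well as on a circle, a contradiction.
\end{proof}

For a generic metric, let $G$ be the bipartite graph with a white vertex for each $K\in\C_{k-1}$ and a black vertex for each triangle, joined to its three sides.

\begin{proposition}\label{prop:graph}
The graph $G$ is the $1$-skeleton of a locally finite cell decomposition of the plane, whose faces are indexed by $\C_k$. Counterclockwise around the black vertex $(H;a,b,c)$, the neighbors and faces are $Ha$, $Hab$, $Hb$, $Hbc$, $Hc$, $Hca$.
\end{proposition}

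\begin{proof}
Place $m_p$ \emph{sites} over each $p$, at heights $h(p)+\varepsilon i$ in the flat case and $(1-\varepsilon i)h(p)$ in the hyperbolic case, for $1\le i\le m_p$. Each site defines a plane in the three-dimensional space of affine functions, and this arrangement is $\Gamma$-invariant. Consider the part where at most $k$ sites lie below the graph of $\ell$. By genericity the planes $\ell(p)=h(p)$ form a simple arrangement there, and we have replaced each by nearby parallel copies. So for small $\varepsilon$ the arrangement is simple, and its chambers correspond to the round labels of size at most $k$.

Project the chamber of $I$ to the plane of slopes of $\ell$, obtaining a convex polygon $V(I)$. A generic slope orders the sites, according to when a rising plane of that slope passes them, and it lies in $V(I)$ when $I$ is an initial segment. Hence the polygons $V(K)$ with $K\in\C_{k-1}$ tile the plane. The tiling is locally finite, because the discs involved have bounded radius.

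An edge of this tiling separates some $V(Ha)$ from $V(Hb)$; mark it with $Hab\in\C_k$. A vertex is a slope at which three sites tie, and there are two kinds. If $k-3$ sites precede the tie, the three edges have the same mark. If $k-2$ sites precede it, the vertex is a triangle $(H;a,b,c)$, and the tiling near it is the normal fan of $abc$. Its three edges are then marked by its three corners, in the stated order.

Let $T_I$ be the union of the edges marked $I$. We claim that it is a nonempty tree. Subdivide $V(I)$ into convex cells according to which site of $I$ comes last. Then $T_I$ consists of the interior edges of this subdivision. It meets $\partial V(I)$ only in leaves, which are the triangles with corner $I$.

Each cell is the projection of a facet of the chamber, lying in the plane of a site over some point $p$. That plane contains a function $\tau$ whose disc is a tiny disc centered at $p$. Among the sites over other points, $\tau$ violates the inequality of each site in $I$, and strictly satisfies that of each site not in $I$. There is a site of the first sort, as $m_p<k$. So $\tau$ lies outside the facet, and the interior edges of the cell correspond to the edges of the facet visible from $\tau$. They form a single nonempty path, which is not the whole boundary of the cell. Adjacent cells have overlapping paths, so $T_I$ is connected. A cycle in $T_I$ would enclose a cell with only interior edges, so there is none. This proves the claim.

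In particular, every $V(K)$ has a triangle among its vertices, since otherwise its boundary would be a cycle in one $T_I$. Draw $G$ by joining an interior point of each $V(K)$ to those vertices of $V(K)$ which are triangles. This cuts $V(K)$ into sectors, each attached to a single $T_I$. The complement of $G$ thus has one component for each $I$. It is bounded and deformation retracts onto $T_I$ minus its leaves, so it is an open cell.
\end{proof}

We now define the coordinates. Let the metric be arbitrary and let $E$ be a framed local system. If the disc $D$ cuts out $I$, let $E(D,I)$ be the space of flat sections of $E$ on $D\setminus P$ which lie in $F_p^{I(p)}$ near each point $p$ of $I$. Choose a base point $o\in D\setminus P$, and simple paths in $D\setminus P$ from $o$ to the points of $I$, disjoint except at $o$. Since the monodromy is trivial on $F_p^{m_p}$,
\begin{equation}\label{eq:paths}
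E(D,I)=\bigcap_pF_p^{I(p)}\subset E_o ,
\end{equation}
where the subspaces are transported along the paths. Thus $\dim E(D,I)\ge k-|I|$, and adding one point to $I$ lowers the dimension by at most one.

Suppose $|I|$ is $k-1$ or $k$. Then the spaces $E(D,I)$ for the different discs are restrictions of a single space $E(I)$ of flat sections on $U_I\setminus P$. Indeed, if $I$ involves two distinct points, take $o$ on the segment between them. For two discs $D$ and $D'$ we can then use the same paths in \eqref{eq:paths}, drawn in $D\cap D'$. If $I$ involves only $p$, then $I(p)=m_p$, the set $U_I$ is star-shaped about $p$ and contains no other point of $P$, and $E(I)=F_p^{m_p}$.

Call $E$ \newword{good} if $E(I)=0$ for all $I\in\C_k$. This is a Zariski open condition on $\R$. A Veronese system is good for every metric, because a nonzero form of degree $k-1$ cannot have $k$ zeros.

\begin{lemma}\label{lem:span}
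Let $E$ be good. If $D$ cuts out $H$ and $|H|\le k$, then $\dim E(D,H)=k-|H|$. In particular $E(K)$ is spanned by one section $\varphi_K$ for each $K\in\C_{k-1}$. No proper local subsystem of $E$ contains all the $\varphi_K$.
\end{lemma}

\begin{proof}
Say that $a$ is \emph{available} if $H(a)<m_a$. Enlarge $D$ concentrically until its boundary contains an available point $a$. Then enlarge it, keeping it tangent at $a$, until its boundary contains a second available point $b$. The new disc $D'$ cuts out $H$, $Ha$, $Hb$ and $Hab$, and $E(D',H)=E(D,H)$ by \eqref{eq:paths}. The dimension formula follows by downward induction on $|H|$.

If $|H|\le k-2$, then $E(D',H)=E(D',Ha)+E(D',Hb)$, because these two hyperplanes meet in $E(D',Hab)$. By downward induction again, a subsystem containing all the $\varphi_K$ contains every $E(D,H)$. Now take $H=\emptyset$.
\end{proof}

For good $E$ and a triangle $t=(H;a,b,c)$, the sections $\varphi_{Ha},\varphi_{Hb},\varphi_{Hc}$ span three distinct lines in the plane $E(D_t,H)$. So there is a relation
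\begin{equation}\label{eq:relation}
w_{t,Ha}\,\varphi_{Ha}+w_{t,Hb}\,\varphi_{Hb}+w_{t,Hc}\,\varphi_{Hc}=0,
\end{equation}
unique up to scale, with all coefficients nonzero. Define
\begin{equation}\label{eq:X}
f_t(Hab)=-\frac{w_{t,Ha}}{w_{t,Hb}}\quad\text{and cyclically},\qquad
X_I=-\prod_{t\text{ with corner }I}f_t(I).
\end{equation}
For a generic metric, Proposition~\ref{prop:graph} shows that $X_I$ is, up to sign, the alternating product of the edge weights around the face $I$ of $G$. So it does not depend on the scaling of the $\varphi_K$, and $X_{\gamma I}=X_I$.

The quiver has vertex set $\C_k/\Gamma$. Each $\Gamma$-orbit of triangles contributes the arrows
\begin{equation}\label{eq:quiver}
Hab\to Hbc\to Hca\to Hab,
\end{equation}
and we cancel $2$-cycles. There are no loops, by Lemma~\ref{lem:orbits}. This completes the definition of the seed of a generic metric.

\section{A lemma regarding reconstruction}

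Fix a generic metric and arbitrary nonzero weights $w_{t,K}$ on the edges of $G$. For an open set $U$, write $\CC_U$ for the constant sheaf on $U\setminus P$, extended by zero to $\tS\setminus P$. If $K$ is a side of $t$ then $D_t\subset U_K$. So the weights define a map of sheaves
\[
\partial:\ \bigoplus_t\CC_{D_t}\longrightarrow\bigoplus_{K\in\C_{k-1}}\CC_{U_K},\qquad e_t\mapsto\sum_Kw_{t,K}\,e_K .
\]
Both sums are locally finite. Let $E_w$ be the cokernel.

\begin{lemma}\label{lem:reconstruct}
The sheaf $E_w$ is a local system of rank $k$. Near $p\in P$, and for $i\le m_p$, the $e_K$ with $K(p)\ge i$ span a local subsystem $F_p^i$ of corank $i$. The monodromy on $F_p^{m_p}$ is trivial. The monodromy on $F_p^i/F_p^{i+1}$ is, up to sign, the alternating product of the weights along a cycle of $G$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The kernel and cokernel of $\partial$ are locally constant.}
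Fix $x\notin P$. We have $x\in U_K$ exactly when $\max_{\ell\in\Omega_K}\ell(x)>h(x)$. Call $K$ \emph{critical} if this maximum equals $h(x)$, and call $t$ critical if $x\in\partial D_t$.

If $K$ is critical, the maximum is attained at a vertex of $\Omega_K$, whose circle passes through $x$ and three points of $P$. So consider any $\ell_0$ whose circle passes through $x$ and $a,b,c\in P$, named so that $x$ is on the arc from $b$ to $c$ which avoids $a$. In barycentric coordinates $x=\alpha a+\beta b+\delta c$, with $\alpha<0$ and $\beta,\delta>0$. The numbers $y_q=\ell(q)-h(q)$, for $q=a,b,c$, are coordinates on the space of affine functions, and
\[
\ell(x)-\ell_0(x)=\alpha y_a+\beta y_b+\delta y_c .
\]
Suppose that $\ell_0\in\Omega_K$. Near $\ell_0$, the only constraints \eqref{eq:cut} are sign conditions on $y_a,y_b,y_c$. Hence $\ell_0$ maximizes $\ell(x)$ on $\Omega_K$ if and only if
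\[
K(a)>0,\qquad K(b)<m_b,\qquad K(c)<m_c .
\]
This says precisely that $K=Ha$ for a triangle $t=(H;a,b,c)$. In that case $\ell_0$ is the only maximizer, and it remains so when $x$ moves slightly. We obtain a bijection $t\mapsto Ha$ from critical triangles to critical labels, under which $D_t$ and $U_{Ha}$ coincide near $x$.

If another side $Hb$ or $Hc$ of $t$ is critical, then $\ell_0$ is its maximizer too, and it contains fewer copies of $a$ than $Ha$ does. So the critical rows and columns of $\partial$ form a block diagonal matrix, with one block for each circle. Each block is triangular with nonzero diagonal.

Near $x$, the noncritical summands are constant or zero, and they form a subcomplex. We have just shown that $\partial$ is an isomorphism on the quotient complex. So $\ker\partial$ and $\operatorname{coker}\partial$ are constant near $x$.

\textbf{Step 2: The map $\partial$ is injective.}
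Take a germ of $\ker\partial$ and a triangle $t$. By Step~1, the germ continues along a path in $\tS\setminus P$ which ends outside $D_t$. Its coefficient of $e_t$ is a section of $\CC_{D_t}$ along the path, that is, a locally constant function which vanishes outside $D_t$. So this coefficient is zero.

\textbf{Step 3: The flags.}
Fix $p\in P$. The labels with $K(p)\ge i$ and the triangles with $H(p)\ge i$ form a subcomplex $L^i$. Step~1 applies to $L^i$ on a small punctured neighborhood of $p$. Indeed, for $x$ close to $p$ the point $a$ of Step~1 is never $p$, so the bijection $t\mapsto Ha$ respects $L^i$. Thus the cokernel of $L^i$ is locally constant there. For $0\le i<m_p$, we will show that at some point $x$ near $p$ the complex $L^i/L^{i+1}$ has zero kernel and one-dimensional cokernel. By the snake lemma, the cokernels of the $L^i$ then form the required flag.

For a direction $\theta$ at $p$, consider the increasing family of discs having $p$ on the boundary and inner normal $\theta$. We list the labels $K\in\C_{k-1}$ with $K(p)=i$ which they cut out. All of them are cut out by the first disc whose closure contains at least $k-1-i$ points of $P\setminus p$, counted with multiplicity. Note that $k-1-i\ge1$. For all but finitely many $\theta$, the boundary of this disc contains just one point of $P\setminus p$, and $K$ is unique. Otherwise it contains two points $b$ and $c$, and the labels form a sequence $K_0,\ldots,K_r$ in which each step trades a copy of $b$ for a copy of $c$. Consecutive terms are the sides $Hb$ and $Hc$ of a triangle on $p,b,c$ with $H(p)=i$, and every triangle with $H(p)=i$ and $p\in\partial D_t$ arises in this way. Turning $\theta$ slightly gives $K_0$ on one side and $K_r$ on the other.

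As $\theta$ makes a full turn, we therefore trace a closed walk in $G$. The directions at which a given $K$ occurs form an arc, because $\{\ell\in\Omega_K:\ell(p)=h(p)\}$ is convex. The arc is shorter than $\pi$, because all the closed discs involved contain a second point of $K$. So the walk is a simple cycle.

Let $x$ be very close to $p$, in a generic direction $u$. A disc from our finite list of vertices and triangles, with $p$ on its boundary, contains $x$ exactly when its normal lies in the open half circle centered at $u$. So the stalk of $L^i/L^{i+1}$ at $x$ involves the triangles whose direction lies in this half circle, and the labels whose arc meets it. These form a path in the cycle, with a label at each end. The matrix of such a path has zero kernel and one-dimensional cokernel, as claimed. Carrying $x$ around $p$ uses each relation on the cycle once, which gives the stated monodromy.

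Finally, suppose $K(p)=m_p$. Then $p\in U_K$, since by genericity we may increase $\ell(p)$ slightly without disturbing the other conditions \eqref{eq:cut}. So $e_K$ is single-valued near $p$, and the monodromy on $F_p^{m_p}$ is trivial.

\textbf{Step 4: The rank.}
By Step~2, the rank is
\[
r_k(P)=\#\{K\in\C_{k-1}:x\in U_K\}-\#\{t:x\in D_t\},\qquad x\notin P .
\]
Define $r_j(P)$ in the same way for $1\le j\le k$, keeping the multiplicities. Then $r_1(P)=1$, the contribution of the empty label. Step~1 used neither $\Gamma$ nor the upper bound on the multiplicities, so $r_j(P)$ does not depend on $x$.

Choose a point $q\notin P$ on no circle through three points of $P$, and add it to $P$ with multiplicity one. Computing far from $q$ gives $r_j(P\cup q)=r_j(P)$. Now compute near $q$, with $j\ge2$. The labels and triangles with $K(q)=0$ and $H(q)=0$ contribute $1$, by the argument of Step~3. Deleting $q$ from the others gives exactly the labels and triangles counted by $r_{j-1}(P)$ at $x=q$. So $r_j(P)=1+r_{j-1}(P)$, and $r_k(P)=k$.
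\end{proof}

\section{A lemma regarding mutations}

Along a path of metrics, many quadruples of points may become cocircular at once. We handle this by perturbing each circle separately. Throughout this section $\mu$ is an arbitrary metric and $E$ is good for $\mu$.

Consider the circles through at least three points of $P$ whose interior has total multiplicity at most $k-2$. The group $\Gamma$ acts freely on them, with finitely many orbits. For one circle $C$ in each orbit, choose:
\begin{itemize}
\item points $v_p\in\RR^2$, for $p\in C\cap P$, forming a convex polygon in the same cyclic order;
\item $m_p$ sites over each $v_p$, at increasing heights, with no four sites over distinct points coplanar.
\end{itemize}
We call these choices a \newword{resolution}. Three sites over distinct points $a,b,c$ span a plane. Let $H$ consist of the points inside $C$, with full multiplicity, and the sites strictly below this plane. If $|H|=k-2$, we select the triangle $(H;a,b,c)$ and its translates.

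Using only the selected triangles, \eqref{eq:quiver} and \eqref{eq:X} define a quiver on the orbits of their corners, and expressions $X_I$. Call the resolution \newword{admissible} if the $X_I$ do not depend on the scaling of the $\varphi_K$. It then defines a seed.

\begin{lemma}\label{lem:mutation}
If one resolution of $\mu$ is admissible, then all are, and their seeds are linked by mutations of the form stated in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The space of polygons and increasing heights is connected. Each coplanarity condition is a linear equation in four of the heights, and different conditions involve different quadruples. So two resolutions are joined by a path which crosses these walls one at a time.

At a wall, four sites over points $a,b,c,d$, in counterclockwise order on a circle $C=\partial D$, become coplanar. Let $H$ be the label below their plane. After naming the points suitably, the planes through three of these sites change as follows, and nothing else changes:
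\begin{align}
(H;a,b,c),\ (H;a,c,d)\ &\longrightarrow\ (H;a,b,d),\ (H;b,c,d),\label{eq:square}\\
(Ha;b,c,d),\ (Hc;a,b,d)\ &\longrightarrow\ (Hb;a,c,d),\ (Hd;a,b,c).\label{eq:black}
\end{align}
So the selected triangles change only if $|H|$ is $k-3$ or $k-2$. For $q\in\{a,b,c,d\}$, let $\psi_q$ be a linear form on $E(D,H)$ with kernel $E(D,Hq)$.

\textbf{Case 1: $|H|=k-3$.} The triangles change by \eqref{eq:black}. Both pairs have the same four corners, and after cancellation both contribute the arrows
\[
Habc\to Hbcd\to Hacd\to Habd\to Habc .
\]
Applying $\psi_d$ to the relations \eqref{eq:relation}, we find that the contributions to $X_{Habc}$ before and after are
\[
\frac{\psi_d(\varphi_{Hac})}{\psi_d(\varphi_{Hab})}\cdot\frac{\psi_d(\varphi_{Hbc})}{\psi_d(\varphi_{Hac})}
\qquad\text{and}\qquad
\frac{\psi_d(\varphi_{Hbc})}{\psi_d(\varphi_{Hab})}.
\]
These agree, and the other corners follow by rotating $a,b,c,d$. So the quiver and the $X_I$ are unchanged.

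\textbf{Case 2: $|H|=k-2$.} The triangles change by \eqref{eq:square}. We first check that $Hac$ and $Hbd$ are corners of no other selected triangles. If $\ell$ cuts out $Hac$ and $D=D_{\ell_0}$, then $\ell-\ell_0$ is nonnegative at $a,c$ and nonpositive at $b,d$. The chords $ac$ and $bd$ cross, so $\ell=\ell_0$. Thus a selected triangle with corner $Hac$ belongs to $C$. Its plane lies weakly above our sites over $a,c$ and weakly below those over $b,d$. Near the wall, such a plane is close to the common plane of the four sites, so it passes through no other site. The same applies to $Hbd$. Hence the move removes the orbit of $Hac$ and introduces that of $Hbd$.

The arrows at $Hac$ come in from $Hbc$ and $Hda$, and go out to $Hab$ and $Hcd$. Each incoming neighbor shares one of the four triangles in \eqref{eq:square} with each outgoing neighbor. By Lemma~\ref{lem:orbits}, none of these four arrows cancel in the quotient by $\Gamma$. Mutation reverses them, adds $Hbc\to Hcd$ and $Hda\to Hab$, and cancels $Hab\to Hbc$ and $Hcd\to Hda$. The result is the contribution of the two new triangles.

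Write $[qr]=\det(\varphi_{Hq},\varphi_{Hr})$, computed in the plane $E(D,H)$. For $t=(H;a,b,c)$ we have $f_t(Hab)=[bc]/[ac]$, and similarly for the other corners and triangles. Therefore
\[
X:=X_{Hac}=\frac{[ab][cd]}{[ad][bc]}\ \text{ before the move},\qquad X_{Hbd}=X^{-1}\ \text{ after it}.
\]
The contribution to $X_{Hab}$ changes from $[bc]/[ac]$ to $[bd]/[ad]$, and the contribution to $X_{Hbc}$ changes from $[ac]/[ab]$ to $[cd]/[bd]$. By the Pl\"ucker relation, the two ratios are
\[
\frac{[ac][bd]}{[ad][bc]}=1+X\qquad\text{and}\qquad\frac{[ab][cd]}{[ac][bd]}=(1+X^{-1})^{-1}.
\]
Exchanging $a,b$ with $c,d$ gives the same ratios for $Hcd$ and $Hda$. The cross-ratio $X$ is independent of scaling, so every translate of the move contributes the same factors. This is the mutation rule, and it shows that admissibility is preserved.
\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
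(1) Fix a generic metric $\mu$. Let $\R^\mu\subset\R$ be the open set of good systems, and let $T=(\CC^\times)^{\C(\mu)/\Gamma}$. The $X_I$ give a $\PGL_k$-invariant morphism $X:\R^\mu\to T$. We construct an inverse.

By Proposition~\ref{prop:graph}, the graph $G$ is connected and its face boundaries form a basis of $H_1(G)$. So each $y\in T$ comes, through \eqref{eq:X}, from edge weights $w$ which are unique up to rescaling at the vertices. For $\gamma\in\Gamma$, the weights $\gamma^*w$ and $w$ differ by such a rescaling, and it is unique up to one overall scalar. This gives a projective action of $\Gamma$ on $E_w$. By Lemma~\ref{lem:reconstruct}, we obtain a framed local system $\Phi(y)$. Taking $w=1$ on a spanning tree makes each weight a Laurent monomial in $y$, up to sign. Choosing a basis of one stalk from among the $e_K$, we see that $\Phi$ lifts to a morphism to $\R$, Zariski locally on $T$.

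Let $E$ be good, with weights $w$ given by \eqref{eq:relation}. Then $e_K\mapsto\varphi_K$ defines a map of local systems $E_w\to E$. It is surjective by Lemma~\ref{lem:span}, and both sides have rank $k$, so it is an isomorphism. It sends $F_p^i$ into $F_p^i$, hence onto it, and it respects the projective actions. Thus $\Phi(X(E))\cong E$.

Let $T^\circ\subset T$ be the open set where $\Phi(y)$ is good and every $e_K$ is nonzero. It contains $X(\R^\mu)$, which is nonempty because Veronese systems are good. For $y\in T^\circ$ we may take $\varphi_K=e_K$, and so $X(\Phi(y))=y$. Hence $X$ induces a bijection from the set of orbits in $\R^\mu$ to $T^\circ$, and it has local sections. It follows that $\R^\mu$ is irreducible, and that its invariant rational functions are the rational functions on $T$. As $\R^\mu$ contains a Veronese system, it is dense in $\R^\circ$. So $\CC(\X)=\CC(T)$.

An automorphism of a good system rescales each $\varphi_K$. By \eqref{eq:relation} and the connectedness of $G$, it rescales them all equally, so it is scalar by Lemma~\ref{lem:span}. Thus $\PGL_k$ acts freely on $\R^\mu$, and $\dim T=N$ by Proposition~\ref{prop:component}.

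(2) Let $\mu$ be any metric. We claim that the seed of every generic metric $\mu'$ sufficiently close to $\mu$ is the seed of an admissible resolution of $\mu$. Choose the models of $\tS$ to vary continuously with the metric, and write $p'$ for the position of $p$ in the model for $\mu'$.

The triangles of $\mu'$ have uniformly bounded radius, so only finitely many orbits of triples $a,b,c$ can occur. Once $\mu'$ is close enough, each circle that occurs is therefore close to one of the circles $C$ in the definition of a resolution of $\mu$. Points strictly inside or outside $C$ remain so. For each chosen $C$, take $v_p=p'$, and put the sites over $v_p$ very slightly above $h(p')$. This is a resolution because $\mu'$ is generic, and its selected triangles are exactly the triangles of $\mu'$. So the quivers agree.

Now let $E$ be good for both metrics. The sections $\varphi_K$, their identifications between different discs, and the relations \eqref{eq:relation} are all computed from \eqref{eq:paths}. Up to $\Gamma$ this uses finitely many paths, which we may take transverse to the circles at their endpoints. These paths remain in the corresponding discs for $\mu'$. So the $X_I$ agree as well, proving the claim.

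By Lemma~\ref{lem:mutation}, every metric thus has a neighborhood in which all generic metrics have seeds linked by mutations. The space of metrics is connected, by uniformization, and the generic ones are dense, by Lemma~\ref{lem:dense}. Hence all these seeds are linked.
\end{proof}

\section{Implications of the main result}

Let $\mathrm{Mod}$ be the group of mapping classes of $(S,P_0)$ which preserve the orientation and the multiplicities. A diffeomorphism $f$ carries the seed of $\mu$ to the seed of $f_*\mu$. So Theorem~\ref{thm:main} gives:

\begin{corollary}
The space $\X$ has a cluster structure which depends on no choices, and $\mathrm{Mod}$ acts on it by cluster transformations.
\end{corollary}

The general theory of cluster varieties \cite{FG09,KN} now applies. The group $\mathrm{Mod}$ acts on the positive part $\X(\RR_{>0})\cong\RR_{>0}^N$, piecewise linearly on the tropical points, and on the $q$-deformation of $\CC(\X)$.

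Every cycle of $G$ is a sum of face boundaries. By the last assertion of Lemma~\ref{lem:reconstruct}, fixing the eigenvalues therefore cuts out a union of cosets of a subtorus of $T$.

\begin{corollary}
Up to sign, the eigenvalues are Laurent monomials in the $X_I$. For general values of the eigenvalues, every irreducible component of the corresponding $\PGL_k$-character variety is rational.
\end{corollary}

At one extreme, take every $m_p=k-1$. The discs $D_t$ then contain no marked points, so they circumscribe the faces of the Delaunay triangulation. The labels $a^ib^jc^l$ with $i+j+l=k$ and $i,j,l<k$ are the lattice points used by Fock and Goncharov, and \eqref{eq:quiver} is their quiver.

At the other extreme, take a torus with one minimal puncture. Then $\X$ parametrizes pairs of projective transformations whose commutator is a pseudo-reflection. This is the family of phase spaces of the complex trigonometric Ruijsenaars--Schneider system, in its $\PGL_k$ form \cite{FR}. We obtain the cluster action predicted in \cite{GLY}.

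\begin{corollary}
For every $k\ge2$, the moduli space of a torus with one minimal puncture has a cluster structure of rank $2k-1$, on which $\mathrm{SL}_2(\mathbb Z)$ acts by cluster transformations. A seed is indexed by the translation classes of $k$-element subsets of a generic plane lattice which are cut out by discs.
\end{corollary}

We have not treated the sphere, or punctures with more than one repeated eigenvalue. We also leave open the comparison of the cluster Poisson bracket with Goldman's bracket, and of our quivers with those of \cite{Xie,GLPY,GLY}.

\end{document}
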